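\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\cee}{\mathcal{C}}

\title{Optimal Light Spanners with Priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartal, Filtser, and Neiman [SODA '16] showed that every weighted graph with ranked nodes $v_1,\dots,v_n$ has a spanner of lightness $1+\rho$ in which the pairs containing $v_j$ have stretch $\widetilde O(\log j)/\rho$.
They left open whether stretch $O(\log j)$ is possible in a spanner that is light and has linear size.
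We prove that it is: we obtain lightness $1+\rho$, $O(n)$ edges, and stretch $O(\log j)/\rho$, which is tight in both $j$ and $\rho$.
More generally, we obtain stretch $(1+\eps)(2\lceil k\log j/\log n\rceil-1)$ with lightness $O(\eps^{-1}n^{1/k})$.
This is the lightness bound previously known for the uniform stretch $(1+\eps)(2k-1)$.
\end{abstract}

\section{Introduction}

This paper concerns \emph{spanners}, subgraphs that approximately preserve distances, in the setting where some nodes matter more than others.
Input graphs are connected and undirected, with $n\ge 2$ nodes and positive edge weights $w$.
The \emph{stretch} of a pair $u,v$ in a subgraph $H\subseteq G$ is $\dist_H(u,v)/\dist_G(u,v)$.
We measure the cost of $H$ mainly by its weight.

\begin{definition}[Lightness]
The lightness of $H\subseteq G$ is $w(H)/w(T)$, where $T$ is a minimum spanning tree of $G$.
\end{definition}

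When all pairs are treated alike, the tradeoff between stretch and lightness is well understood.
The following theorem is due to Chechik and Wulff-Nilsen \cite{CW18}, with the dependence on $\eps$ obtained by Le and Solomon \cite{LS23} and reproved by Bodwin \cite{Bod25}.

\begin{theorem}[\cite{CW18,LS23,Bod25}]\label{thm:uniform}
For $0<\eps\le 1$ and any positive integer $k$, every graph has a subgraph of lightness $O(\eps^{-1}n^{1/k})$ in which all pairs have stretch at most $(1+\eps)(2k-1)$.
\end{theorem}

In particular, constant lightness is available at stretch $O(\log n)$.
Elkin, Filtser, and Neiman \cite{EFN18} proposed a finer guarantee, in which the user ranks the nodes and the stretch at a node depends on its rank instead of on $n$.

\begin{definition}[Prioritized Stretch \cite{EFN18}]
Given a ranking $v_1,\dots,v_n$ of the nodes of $G$ and a nondecreasing function $\alpha$, a subgraph $H$ has prioritized stretch $\alpha(j)$ if $\dist_H(v_j,u)\le\alpha(j)\cdot\dist_G(v_j,u)$ for every $j$ and every node $u$.
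\end{definition}

Light spanners with this guarantee were constructed by Bartal, Filtser, and Neiman \cite{BFN19}, as the main step towards their almost minimum spanning trees of constant average stretch.
Below, $\widetilde O$ hides factors polynomial in $\log\log j$.

\begin{theorem}[\cite{BFN19}]\label{thm:bfn}
For $0<\rho<1$, every graph with any ranking has a subgraph with lightness $1+\rho$, $O(n\log\log n)$ edges, and prioritized stretch $\widetilde O(\log j)/\rho$.
\end{theorem}

Their construction takes a separate spanner for the first $2^{2^i}$ nodes, for each $i$.
Each of these may cost a constant fraction of $w(T)$, so the stretch has to be inflated until the costs form a convergent series.
They left open the problem of combining lightness, linear size, and prioritized stretch $O(\log j)$ \cite[Section 3.1.1 of the arXiv version]{BFN19}.
We resolve this problem.

\begin{theorem}\label{thm:optimal}
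For $0<\rho\le1$, every graph with any ranking has a subgraph with lightness at most $1+\rho$, $O(n)$ edges, and prioritized stretch $O(\log(2j)/\rho)$.
For every $j\ge12$ and $\rho\le1/6$ this stretch is optimal up to a constant factor, even with no limit on the number of edges.
\end{theorem}

The upper bound comes from one point on a general tradeoff.
For a real number $L\ge2$, write
\[
k_L(j):=\max\{1,\lceil\log_L j\rceil\}
\]
for the least positive integer $k$ with $j\le L^k$.

\begin{theorem}[Main Theorem]\label{thm:main}
For $L\ge2$ and $0<\eps\le1$, every graph $G$ with any ranking has a subgraph with prioritized stretch $(1+\eps)(2k_L(j)-1)$ and lightness $O(L/\eps)$.
If $G$ is a complete graph whose weights form a metric, then the subgraph also has $O(Ln)$ edges.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\textbf{Stretch at $v_j$} & \textbf{Lightness} & \textbf{Edges} & \textbf{Citation}\\ \hline
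$(1+\eps)(2k-1)$ & $O(\eps^{-1}n^{1/k})$ & $O(n^{1+1/k})$ & \cite{CW18,LS23,Bod25}\\
$2\lceil k\log j/\log n\rceil-1$ & no bound & $O(kn^{1+1/k})$ & \cite{EFN18}\\
$(1+\eps)(2\lceil k\log j/\log n\rceil-1)$ & $O(\eps^{-1}n^{1/k})$ & $O(n^{1+1/k})^*$ & this paper\\ \hline
$O(\log j)$ & no bound & $O(n)$ & \cite{CDG06,BFN19}\\
$\widetilde O(\log j)/\rho$ & $1+\rho$ & $O(n\log\log n)$ & \cite{BFN19}\\
$O(\log j)/\rho$ (tight) & $1+\rho$ & $O(n)$ & this paper
\end{tabular}
\caption{\label{tbl:prior}Bounds for prioritized spanners, stated for $j\ge2$. The edge bound marked $^*$ is proved for metric inputs only.}
\end{table}

Table \ref{tbl:prior} compares these results with earlier ones.
Setting $L=\max\{2,n^{1/k}\}$ recovers the worst-case stretch and the lightness of Theorem \ref{thm:uniform}, while improving the stretch at highly ranked nodes.
Theorem \ref{thm:main} is therefore \emph{lossless}, in the terminology of Elkin and Neiman \cite{EN20}.
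Ranking a set $S$ of terminals first gives stretch $(1+\eps)(2k-1)$ on all of $S\times V$ with lightness $O(\eps^{-1}|S|^{1/k})$.

The linear dependence on $L$ is necessary under the girth conjecture \cite{Erd64}.
For fixed $k$, the conjecture supplies unweighted graphs with $\lfloor L^k\rfloor$ nodes, $\Omega_k(L^{k+1})$ edges, and girth at least $2k+2$.
None of their edges can be removed when $\eps<2/(2k-1)$.
We do not claim that the dependence on $\eps$ is optimal.

\subsection{Other Related Work}

The case of a single important node is the shallow-light tree problem \cite{KRY95}.
When cost is measured by the number of edges, sourcewise and prioritized spanners have been studied in \cite{RTZ05,EFN18,NS24}.
Chan, Dinitz, and Gupta \cite{CDG06} studied the related \emph{gracefully degrading} spanners, which have stretch $O(\log(2/\delta))$ on all but a $\delta$ fraction of the pairs, for every $\delta$ at once.
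They obtained linear size.
Corollary \ref{cor:scaling} adds near-minimum weight to their guarantee.

Our proof uses two existing techniques.
The first is path counting by a dispersion lemma and a counting lemma, in the form developed for light spanners by Bodwin \cite{Bod25}.
We apply it to paths that start at a highly ranked node.
The second is to charge spanner edges to the decrease in a sum of cluster diameters, as in \cite{CW18,BLW17,LS23}.
We prove the versions that we need in full.

\subsection{Organization}

Section \ref{sec:moore} proves an unweighted analog of the main theorem.
Section \ref{sec:greedy} describes the construction and handles the highest-ranked nodes.
Section \ref{sec:warmup} proves a weaker lightness bound, which is already enough for Theorem \ref{thm:optimal}.
Section \ref{sec:full} combines the lemmas from all three sections to prove Theorem \ref{thm:main}, and Section \ref{sec:apps} deduces Theorem \ref{thm:optimal}.

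\section{Warmup 1: A Moore Bound for Ranked Graphs}\label{sec:moore}

The classical Moore bound says that a graph with $N\le L^k$ nodes and girth $>2k$ has $O(LN)$ edges.
We first show that the same conclusion holds when short cycles are allowed, provided that they visit early nodes.

\begin{definition}[Ranked Graphs]
A multigraph $X$ with ordered nodes $x_1,\dots,x_N$ is \emph{$L$-ranked} if every cycle whose earliest node is $x_i$ has more than $2k_L(i)$ edges.
Loops and pairs of parallel edges count as cycles.
\end{definition}

Since $k_L$ is nondecreasing, any subgraph of an $L$-ranked graph is $L$-ranked in the inherited order.

\begin{theorem}[Ranked Moore Bound]\label{thm:moore}
An $L$-ranked graph $X$ on $N$ nodes has at most $4LN$ edges.
\end{theorem}

A \emph{rooted path} is a simple path that starts at some node $x_i$, has exactly $k_L(i)$ edges, and visits no node earlier than $x_i$.

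\begin{lemma}[Unweighted Dispersion Lemma]
For each $k$, there are at most $L^kN$ rooted paths with $k$ edges.
\end{lemma}
\begin{proof}
Such a path starts at one of the first $L^k$ nodes, so it suffices to show that it is determined by its start and end.
The union of two distinct rooted paths from $x_i$ to the same node would contain a cycle with at most $2k_L(i)$ edges and no node earlier than $x_i$.
An $L$-ranked graph has no such cycle.
\end{proof}

\begin{lemma}[Unweighted Counting Lemma]
Any set of $m$ edges of $X$ contains at least $m-N$ rooted paths.
\end{lemma}
\begin{proof}
While at least $N$ edges remain, they contain a cycle.
If its earliest node is $x_i$, then following the cycle from $x_i$ for $k_L(i)$ steps gives a rooted path.
Count this path, discard one of its edges, and continue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moore}]
Retain each edge independently with probability $1/(2L)$.
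The two lemmas bound the expected number of surviving rooted paths from below and above:
\[
\frac{|E(X)|}{2L}-N\;\le\;\sum_{k\ge1}\frac{L^kN}{(2L)^k}\;=\;N.\qedhere
\]
\end{proof}

\section{The Prioritized Greedy Spanner}\label{sec:greedy}

\subsection{Weighted Girth with Priorities}

Fix $G$, its ranking, $L$, $\eps$, and a minimum spanning tree $T$.
For a pair $e=\{v_i,v_j\}$ with $i<j$, its \emph{root} is $v_i$, its \emph{level} is $k(e):=k_L(i)$, and its \emph{weight} is $w(e):=\dist_G(v_i,v_j)$.
We run the greedy algorithm of Alth\"ofer et al.\ \cite{ADDJS93} with a threshold that depends on the level.

\begin{quote}
Start with $H=T$.
Consider all pairs $e=\{u,v\}$ in order of nondecreasing weight.
If $\dist_H(u,v)>(1+\eps)(2k(e)-1)\,w(e)$, add $e$ to $H$ as an edge of weight $w(e)$.
\end{quote}

We call the added edges \emph{chords}, and write $e\prec f$ if $e$ was added before $f$.
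The output consists of $T$ together with a shortest path in $G$ for each chord.
It has the stretch required by Theorem \ref{thm:main}, and its weight is at most $w(H)$.
So our task is to bound the total weight of the chords.

We regard each edge of $T$ as a continuous segment, and we write $d$ for distance in the final graph $H$.
Two observations will be used repeatedly.
The endpoints of a chord $e$ are at distance exactly $w(e)$, because $d\ge\dist_G$ on nodes.
Also, a path shorter than $w(e)$ can only use chords that precede $e$.

The following is the analog of the weighted girth condition of Elkin, Neiman, and Solomon \cite{ENS15}.

\begin{lemma}\label{lem:girth}
Suppose that a closed walk in $H$ uses a chord $e$ exactly once, and that all its other chords precede $e$.
Then its length exceeds $(2+\eps)\,k(e)\,w(e)$.
\end{lemma}
\begin{proof}
The rest of the walk joins the endpoints of $e$, and it was present when $e$ was added.
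So the total length exceeds $w(e)+(1+\eps)(2k(e)-1)w(e)\ge(2+\eps)k(e)w(e)$.
\end{proof}

This already gives the edge bound in Theorem \ref{thm:main}.
Consider a cycle of $r$ chords whose earliest node is $v_i$ and whose last-added chord is $e$.
Its length is at most $r\,w(e)$, so $r>2k(e)\ge2k_L(i)$.
Hence the chords form an $L$-ranked graph, and there are at most $4Ln$ of them.
For metric inputs, each chord is itself a shortest path in $G$.

\subsection{Reduction to Deep Chords via Monotone Paths}

Next we bound the weight of a single level.
The proof is a rooted, continuous version of the monotone path argument in \cite[Section 4]{Bod25}.

\begin{theorem}\label{thm:level}
The chords of level $k$ have total weight at most $8k\,\eps^{-1}L\cdot w(T)$.
\end{theorem}

Let $\cee$ be a circle of length $\Lambda:=2w(T)$, and let $\tau:\cee\to T$ be a unit-speed tour that traverses each edge of $T$ twice.
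For each node $v$, choose $\pos(v)\in\cee$ with $\tau(\pos(v))=v$.
A chord $e=\{u,v\}$ has two \emph{windows} of length $a(e):=\eps w(e)/4$, namely the arcs
\[
[\pos(u),\pos(u)+a(e))\qquad\text{and}\qquad[\pos(v),\pos(v)+a(e)).
\]
They are disjoint, since both arcs of $\cee$ between $\pos(u)$ and $\pos(v)$ have length at least $w(e)$.
Let $\sigma_e:\cee\to\cee$ exchange the two windows by translation and fix all other points.
This is a measure-preserving involution.

\begin{definition}[Monotone Paths]
A \emph{monotone path} is a sequence $(x_0,e_1,x_1,\dots,e_k,x_k)$ such that $e_1\prec\dots\prec e_k$ are chords of level $k$, each $x_{i-1}$ lies in a window of $e_i$, and $x_i=\sigma_{e_i}(x_{i-1})$.
We further require that $x_0$ lies in the window at the root of $e_1$.
The \emph{root} of the path is the root of $e_1$, and its \emph{end} is $x_k$.
\end{definition}

The \emph{volume} of a family of monotone paths is the sum, over chord sequences, of the measure of the set of ends that occur with that sequence.
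Measuring $x_0$ instead of $x_k$ gives the same value.

\begin{lemma}[Monotone Dispersion Lemma]
The monotone paths have total volume at most $L^k\Lambda$.
\end{lemma}
\begin{proof}
There are at most $L^k$ possible roots, so it suffices to show that a monotone path is determined by its root and end.
Suppose that two distinct paths, with chords $(e_i)$ and $(e_i')$ and points $(x_i)$ and $(x_i')$, share their root $s$ and their end.
The end and the chords determine a path, so there is a last index $j$ with $e_j\ne e_j'$.
Then $x_j=x_j'$, and we may assume $e_j'\prec e_j$.

The first path gives a walk in $H$ from $s$ to $\tau(x_j)$.
This walk crosses $e_1$, follows the tour forward to $x_1$, follows it backward to the start of the window of $e_2$ containing $x_1$, crosses $e_2$, and so on.
Its length is at most
\[
\sum_{i\le j}\bigl(w(e_i)+2a(e_i)\bigr)\le k(1+\eps/2)\,w(e_j).
\]
The second path gives a walk with the same endpoints and the same length bound.
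Together they form a closed walk of length at most $(2+\eps)k\,w(e_j)$ that uses $e_j$ once and otherwise uses only earlier chords.
This contradicts Lemma \ref{lem:girth}.
\end{proof}

\begin{lemma}[Monotone Counting Lemma]
For any set $F$ of level-$k$ chords, the monotone paths with all chords in $F$ have volume at least $\sum_{e\in F}a(e)-(k-1)\Lambda$.
\end{lemma}
\begin{proof}
Put a hiker on every point of $\cee$, and apply the maps $\sigma_e$ for $e\in F$ in the order $\prec$.
These maps preserve measure, so a set of hikers of measure $a(e)$ leaves the root window of $e$ when $\sigma_e$ is applied.
Each such move, together with the same hiker's next $k-1$ moves, is a monotone path, unless it is one of that hiker's last $k-1$ moves.
Different choices of hiker and move give different pairs $(x_0,e_1)$.
Integrating over the hikers proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
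Put each level-$k$ chord in $F$ independently with probability $1/L$.
A monotone path has $k$ distinct chords, so it survives with probability $L^{-k}$.
Comparing the two bounds on the expected surviving volume gives
\[
\frac1L\sum_{e:\,k(e)=k}a(e)-(k-1)\Lambda\le L^{-k}\cdot L^k\Lambda .
\]
Thus $\sum_e\eps w(e)/4\le kL\Lambda=2kL\,w(T)$.
\end{proof}

Call a chord \emph{deep} if its level is at least $12$.
By Theorem \ref{thm:level}, the other chords have total weight $O(L/\eps)\cdot w(T)$.
It remains to bound the deep chords.
They may occupy an unbounded number of levels, so we must treat all of these levels together.

\section{Warmup 2: Lightness Bounds via Packing}\label{sec:warmup}

In this section we prove the following bound, which implies Theorem \ref{thm:main} whenever $L\le100/\eps$.

\begin{theorem}[Warmup]\label{thm:warmup}
The deep chords have total weight $O(L^2)\cdot w(T)$.
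\end{theorem}

We group the chords by weight instead of by level.
The ranked Moore bound then handles all levels within one group, and a packing lemma sums over the groups.

\subsection{Cluster Graphs}

A \emph{scale} is a number $\lambda=2^i$ with $i\in\mathbb Z$.
The \emph{bucket} $B_\lambda$ is the set of deep chords with weight in $[\lambda,2\lambda)$.
Given a partition of the endpoints of $B_\lambda$ into \emph{clusters}, the \emph{cluster graph} has one node for each cluster and one edge for each chord of $B_\lambda$.
We order the clusters by their earliest members.
All diameters are measured in the metric $d$.

\begin{lemma}\label{lem:cluster}
Let $X$ be a cluster graph of $B_\lambda$ whose clusters have diameter at most $\gamma\lambda$, where $\gamma\le1/2$.
\begin{enumerate}
\item[(a)] If $\gamma\le\eps/2$, then $X$ is $L$-ranked and has girth $>24$.
\item[(b)] $X$ is $L^2$-ranked.
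\item[(c)] For any set $Q$ of nodes of $X$, at most $|V(X)|+8L^4|Q|$ edges touch $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a cycle of $X$ with $r$ edges, whose earliest node is the $i$th cluster.
Let $e$ be its last-added chord and let $k:=k(e)\ge12$.
Every member of the $i$th or a later cluster has rank at least $i$, so $i\le L^k$.
Join consecutive chords of the cycle by shortest paths in $H$.
Each of these has length at most $\gamma\lambda\le\gamma w(e)<w(e)$, so it uses only chords that precede $e$.
The resulting closed walk has length at most $r(1+\gamma)w(e)$, and Lemma \ref{lem:girth} gives
\begin{equation}\label{eq:cycle}
r>\frac{2+\eps}{1+\gamma}\,k\ge\frac{4k}{3}.
\end{equation}
If $\gamma\le\eps/2$, then $r>2k\ge\max\{24,2k_L(i)\}$, which proves (a).
In general we have $r>k+1\ge2\lceil k/2\rceil\ge2k_{L^2}(i)$, which proves (b) and shows that $X$ is simple.

For (c), let $Q'$ consist of $Q$ and the first $|Q|$ nodes of $X$, so that $|Q'|\le2|Q|$.
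Form a multigraph $Y$ on $Q'$ as follows.
Keep the edges of $X$ inside $Q'$.
For each node $x\notin Q'$ with neighbors $y_1,\dots,y_t$ in $Q'$, add the new edges $y_1y_2,\dots,y_{t-1}y_t$.
At most $|V(X)|+|E(Y)|$ edges of $X$ touch $Q'$.
By Theorem \ref{thm:moore}, it is therefore enough to show that $Y$ is $L^4$-ranked.

Take a cycle of $Y$ with $r$ edges whose earliest node is the $i$th node of $Q'$.
Replace each new edge by its two-edge path in $X$, and cancel repeated edges in pairs.
All degrees in the resulting subgraph are even.
It is nonempty, because edges inside $Q'$ never cancel, and because any nonempty set of edges of a path $y_1\dots y_t$ has a node of odd degree.
So it contains a cycle of $X$ with at most $2r$ edges.

Each node of that cycle either lies on the original cycle or lies outside $Q'$.
Its position in $X$ is at least $i$ in the first case, and more than $|Q|\ge i/2$ in the second.
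So the level $k\ge12$ of its last-added chord satisfies $i\le2L^k\le L^{k+1}$.
By \eqref{eq:cycle},
\[
r>\frac{2k}{3}\ge\frac{k+4}{2}\ge2\left\lceil\frac{k+1}{4}\right\rceil\ge2k_{L^4}(i).\qedhere
\]
\end{proof}

\subsection{The Packing Lemma}

At any one scale, disjoint balls can be charged to disjoint parts of $T$.
The next lemma gives conditions under which $T$ can pay for many scales at once.

\begin{lemma}[Packing Lemma]\label{lem:packing}
Let $0<R_1<\dots<R_m$.
For each $i$, let $P_i$ be a set of nodes, and give each $p\in P_i$ a radius $r_p>0$, which may depend on $i$.
Suppose that:
\begin{enumerate}
\item[(i)] each $p\in P_i$ has $r_p\le R_i/100$, and also $r_p\ge100R_{i-1}$ if $i>1$;
\item[(ii)] $d(p,q)>3r_p+3r_q$ for distinct $p,q\in P_i$;
\item[(iii)] each $p\in P_i$ is an endpoint of a deep chord with weight in $[R_i,2R_i)$, or else it is \emph{crowded}, meaning that $\sum_{q\in P_i:\,d(p,q)\le R_i}r_q\ge50R_i$.
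\end{enumerate}
Then $\sum_i\sum_{p\in P_i}r_p\le625\,w(T)$.
\end{lemma}

The idea is to keep an increasingly coarse picture of $T$, and to shorten it near the points of $P_i$.
Where the picture is dense, we contract it.
Where it has a dead end, we trim the dead end.
In the remaining case it passes through both ends of a chord, forming a letter H, whose diameter is less than the total length of its two sides.

\begin{proof}
A \emph{piece} is a nonempty finite set of points of $T$.
A \emph{$\delta$-skeleton} is a finite family of pieces of diameter at most $\delta$, with connected intersection graph, such that every node is within distance $\delta$ of some piece.
The \emph{cost} of a family of pieces is the sum of their diameters.
Cutting $T$ into short segments and taking the two endpoints of each gives a $\delta$-skeleton of cost at most $w(T)$, for any $\delta>0$.

We may assume that every $P_i$ is nonempty.
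Fix $i$, write $P=P_i$ and $R=R_i$, and suppose we have a $\delta$-skeleton with $\delta\le r_p$ for all $p\in P$.
We will turn it into a $100R$-skeleton while lowering its cost by at least $\frac1{625}\sum_{p\in P}r_p$.
By (i) we can do this for $i=1,\dots,m$ in turn, and the lemma follows because cost is nonnegative.

\paragraph{Crossings.}
A piece \emph{crosses radius $t$ around} a node $u$ if it has a point at distance $\le t$ from $u$ and a point at distance $>t$.
The radii crossed by a piece form an interval of length at most its diameter.
Suppose that $\delta\le a\le b$ and that some node is farther than $b+\delta$ from $u$.
Then the skeleton has a point within distance $a$ of $u$ and a point beyond distance $b$, so by connectivity every radius in $[a,b]$ is crossed.
Therefore:
\begin{quote}
$(*)$\quad The pieces that cross some radius in $[a,b]$ around $u$ cost at least $b-a$.
They cost at least $2(b-a)$ if every such radius is crossed by two or more pieces.
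\end{quote}

Let each $p\in P$ \emph{own} the pieces that cross some radius in $[r_p,2r_p]$ around $p$.
By (iii), some node is farther than $3r_p$ from $p$: either the other end of its chord, or another point of $P$.
So the pieces owned by $p$ cost at least $r_p$.
They lie within distance $3r_p$ of $p$, so by (ii) no piece has two owners.

\paragraph{Cells.}
Let $Z\subseteq P$ be a maximal set with pairwise distances $>10R$.
Assign each piece that comes within $11R$ of $Z$ to the \emph{cell} of a nearest point of $Z$.
The union of a cell has diameter at most $22R+2\delta\le23R$.
A piece that comes within $4R$ of $z\in Z$ belongs to the cell of $z$, since its distance from the rest of $Z$ exceeds $6R-\delta$.
Let $M_z$ be the cost of the cell of $z$.
Every owned piece is in some cell, so $\sum_zM_z\ge\sum_pr_p$.
It remains to save $M_z/625$ in each cell.

\paragraph{Case 1: $M_z\ge50R$.}
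Replace the pieces in the cell by their union.
This saves at least $M_z-23R\ge M_z/2$.

\medskip
If $z$ is crowded then Case 1 applies, since its cell contains all pieces owned by points within distance $R$ of $z$.
So in the remaining cases there is a deep chord $e=\{z,z'\}$ of weight $W\in[R,2R)$.
Note that $\delta\le W/100$, and that it is enough to save $0.08W\ge50R/625$.
Every piece that comes within $0.9W$ of $z$ or $z'$ belongs to the cell of $z$.
Since $d(z,z')=W$, every radius in $I:=[0.1W,0.9W]$ is crossed around both $z$ and $z'$.

\paragraph{Case 2: Some radius $t\in I$ around some $u\in\{z,z'\}$ is crossed by only one piece $U$.}
Delete all pieces contained in the closed ball of radius $t$ around $u$.
These include the pieces that cross a radius in $[\delta,t-\delta]$.
By $(*)$ we save at least $t-2\delta\ge0.08W$.

\paragraph{Case 3: Every radius in $I$ is crossed at least twice, around both $z$ and $z'$.}
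By $(*)$, the pieces that cross a radius in $I$ around $z$ cost at least $1.6W$, and the same holds for $z'$.
No piece is in both families.
Otherwise we could travel from $z$ to $z'$ along three paths of lengths at most $0.9W$, $\delta$, and $0.9W$.
Each is shorter than $W$, so it uses only chords that precede $e$.
Adding $e$ would give a closed walk of length less than $3W$, contradicting Lemma \ref{lem:girth}.

Replace the pieces of both families by their union, which has diameter at most $W+2(0.9W+\delta)\le2.82W$.
This saves at least $3.2W-2.82W>0.08W$.

\paragraph{The new skeleton.}
Perform these operations one cell at a time.
Each one changes only pieces from its own cell.
Taking unions preserves connectivity.
In Case 2, no piece from another cell meets the ball, and neither does a union of such pieces.
So $U$ is the only surviving piece that can intersect a deleted piece, and the deletion also preserves connectivity.
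Every deleted point is within $2t<4R$ of $U$, which survives.
Finally, all pieces have diameter at most $23R$.
The result is therefore a $100R$-skeleton.
\end{proof}

\subsection{Summing Over the Scales}

For $0<\eta\le1/100$, an \emph{$\eta$-net} for $B_\lambda$ is a maximal set $N_\lambda$ of endpoints of $B_\lambda$ with pairwise distances $>6\eta\lambda$.
Assigning each endpoint to a nearest net point gives clusters of radius at most $6\eta\lambda$.
We write $X_\lambda$ for the resulting cluster graph, and we identify its nodes with $N_\lambda$.
Lemma \ref{lem:cluster} applies to $X_\lambda$ with $\gamma=12\eta$.

\begin{lemma}\label{lem:nets}
Any choice of $\eta$-nets satisfies $\sum_\lambda\lambda|N_\lambda|=O(\eta^{-1}\log\eta^{-1})\cdot w(T)$.
\end{lemma}
\begin{proof}
Split the scales into $\lceil\log_2(100/\eta)\rceil$ classes, so that distinct scales in a class differ by a factor of at least $100/\eta$.
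In each class, apply the packing lemma with one stage for each nonempty bucket, taking $R=\lambda$, $P=N_\lambda$, and $r_p=\eta\lambda$.
The sum of $\eta\lambda|N_\lambda|$ over the class is at most $625\,w(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:warmup}]
Take $\eta=1/100$.
Lemma \ref{lem:cluster}(b) and Theorem \ref{thm:moore} give $|B_\lambda|\le4L^2|N_\lambda|$.
By Lemma \ref{lem:nets}, the deep chords weigh at most $\sum_\lambda8L^2\lambda|N_\lambda|=O(L^2)\cdot w(T)$.
\end{proof}

\section{Full Proof: Lightness Bounds via Dense Cores}\label{sec:full}

We now prove Theorem \ref{thm:main} in the remaining range $L>100/\eps$.
Set $\eta:=\eps/100$, so that $\eta>1/L$, and fix $\eta$-nets $N_\lambda$ with cluster graphs $X_\lambda$.
By Lemma \ref{lem:cluster}(a), each $X_\lambda$ is $L$-ranked and has girth $>24$.
By Lemma \ref{lem:nets},
\begin{equation}\label{eq:phi}
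\Phi:=\sum_\lambda\lambda|N_\lambda|=O(\eps^{-1}\log L)\cdot w(T).
\end{equation}

\subsection{Cores and Full Proof Intuition}

Repeating the warmup argument would bound the weight by $O(L\Phi)$, which is too large by a logarithmic factor.
However, we can afford $O(\sqrt L\,\Phi)$, so only the parts of $X_\lambda$ with degree above $\sqrt L$ matter.
These parts expand so quickly that, seen from a somewhat larger scale, they occupy very few clusters.
We will use this to discard the heavier chords near them.
The dense parts that remain are then far apart, and the packing lemma can handle many scales in a single stage.

For an integer $b$, let \emph{block} $b$ be the set of scales in $[L^b,L^{b+1})$.
Split the scales into $36$ classes according to $\log_2\lambda \bmod 9$ and the block number modulo $4$.
It suffices to bound the weight of one class, so from now on all scales belong to a fixed class.
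Distinct scales then differ by a factor of at least $512$.

\begin{definition}[Cores]
We define sets $K_\lambda\subseteq N_\lambda$ for the nonempty buckets, in increasing order of scale.
A point $p\in N_\lambda$ is \emph{covered} if it is within distance $6\eta\lambda$ of $K_\mu$ for some smaller scale $\mu$ in the same block.
Delete the covered nodes from $X_\lambda$, and then repeatedly delete any node of degree at most $\sqrt L+1$.
The remaining graph is the \emph{core} of $X_\lambda$, and $K_\lambda$ is its node set.
\end{definition}

\begin{claim}\label{clm:growth}
For every $p\in K_\lambda$, at least $L^5$ points of $K_\lambda$ are within distance $30\lambda$ of $p$.
\end{claim}
\begin{proof}
The core has minimum degree $>\sqrt L+1$, so at least $(\sqrt L)^{10}$ non-backtracking walks of $10$ edges start at $p$.
They end at distinct nodes, since the girth exceeds $20$.
Net points that are adjacent in $X_\lambda$ are at distance at most $2\lambda+12\eta\lambda\le3\lambda$.
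\end{proof}

\subsection{Bounding the Weight}

\begin{lemma}[Covered Chords]\label{lem:covered}
The chords that touch a covered node of their cluster graph have total weight at most $34\Phi$.
\end{lemma}
\begin{proof}
For each scale $\mu$, let $Z_\mu\subseteq K_\mu$ be a maximal set with pairwise distances $>60\mu$.
The balls of radius $30\mu$ around its points are disjoint, so $|Z_\mu|\le|N_\mu|/L^5$ by Claim \ref{clm:growth}.

Fix $\lambda$, and let $\mu$ range over the smaller scales in its block.
The whole cluster of any covered node lies within distance
\[
6\eta\lambda+6\eta\lambda+60\mu\le0.12\lambda+\frac{60\lambda}{512}<\frac\lambda4
\]
of a single point of some $Z_\mu$.
Choose such a point for each covered cluster, and merge the clusters that choose the same point.
This gives a new cluster graph of $B_\lambda$, with at most $|N_\lambda|$ clusters, all of diameter at most $\lambda/2$.
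The covered clusters have become a set $Q$ of at most $\sum_\mu|Z_\mu|$ nodes.
By Lemma \ref{lem:cluster}(c), the number of chords that touch them is at most
\[
|N_\lambda|+\frac8L\sum_\mu|N_\mu|.
\]
Multiply by $2\lambda$ and sum over $\lambda$.
The scales in the block of $\mu$ sum to less than $2L\mu$, so the total is at most $2\Phi+\frac{16}{L}\cdot2L\,\Phi=34\Phi$.
\end{proof}

\begin{lemma}[Core Chords]\label{lem:core}
The chords in the cores have total weight $O(L/\eps)\cdot w(T)$.
\end{lemma}
\begin{proof}
We apply the packing lemma with one stage for each block $b$ that has a nonempty core.
Take $R=L^{b+2}$, let $P$ be the union of the sets $K_\lambda$ in the block, and give $p\in K_\lambda$ the radius $r_p=\eta\lambda$.
Recall that $L>100$ and $1/L<\eta\le1/100$.
\begin{enumerate}
\item[(i)] We have $r_p\le L^{b+1}/100\le R/100$.
We also have $r_p\ge L^{b-1}\ge100L^{b-2}$, and the previous stage has block number at most $b-4$.
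\item[(ii)] Let $p\in K_\lambda$ and $q\in K_\mu$ with $\mu\le\lambda$.
If $\mu<\lambda$, then $d(p,q)>6\eta\lambda$ because $p$ is not covered; in particular, the sets $K_\lambda$ in a block are disjoint.
If $\mu=\lambda$ and $p\ne q$, the same inequality holds because $N_\lambda$ is a net.
In both cases $d(p,q)>3r_p+3r_q$.
\item[(iii)] Every $p\in K_\lambda$ is crowded by Claim \ref{clm:growth}, since $30\lambda\le R$ and $L^5\eta\lambda\ge L^{b+4}\ge50R$.
\end{enumerate}
Hence $\sum_\lambda\eta\lambda|K_\lambda|\le625\,w(T)$.
The core of $X_\lambda$ is $L$-ranked, so it has at most $4L|K_\lambda|$ edges.
The total weight is at most $8L\sum_\lambda\lambda|K_\lambda|=O(L/\eta)\cdot w(T)$.
\end{proof}

Every other deep chord in the class was deleted along with a node of degree at most $\sqrt L+1$.
These chords weigh at most $2(\sqrt L+1)\Phi$.
Adding Lemmas \ref{lem:covered} and \ref{lem:core}, summing over the $36$ classes, and using \eqref{eq:phi}, the deep chords weigh
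\[
O(\sqrt L)\cdot\Phi+O(L/\eps)\cdot w(T)=O(L/\eps)\cdot w(T).
\]
Together with Section \ref{sec:greedy} and Theorem \ref{thm:warmup}, this proves Theorem \ref{thm:main}. \qed

\section{Near-Minimum Weight and Linear Size}\label{sec:apps}

\subsection{The Upper Bound in Theorem \ref{thm:optimal}}

\paragraph{Reduction to Lightness $1+\rho$.}
We use the reweighting argument of \cite{BFN19}.
With $L=2$ and $\eps=1$, Theorem \ref{thm:main} gives prioritized stretch $O(\log(2j))$ and lightness at most an absolute constant $C\ge1$.
Multiply the weight of every edge outside $T$ by $C/\rho$.
The tree $T$ is still minimum, so our construction on the reweighted graph returns a subgraph $H_1\supseteq T$ of new weight at most $C\,w(T)$.
In the original weights, the edges of $H_1\setminus T$ weigh at most $\rho\,w(T)$.
Reweighting multiplies every distance by a factor between $1$ and $C/\rho$, so $H_1$ has prioritized stretch $O(\log(2j)/\rho)$ in $G$.

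\paragraph{Reduction to Linear Size.}
We use two standard facts about undirected weighted graphs on $n$ nodes.
There is a subgraph with $O(n)$ edges and stretch $O(\log n)$ \cite{ADDJS93}.
For any $p$ pairs of nodes, there is a subgraph with $O(n+p\sqrt n)$ edges that preserves their distances exactly \cite{CE06}.

Let $S$ be the first $\lfloor n^{1/4}\rfloor$ nodes.
Let $H_2$ be the union of three subgraphs of $H_1$, each with $O(n)$ edges:
\begin{itemize}
\item a subgraph of stretch $O(\log n)$,
\item a subgraph that preserves all distances within $S$, and
\item a shortest path forest that joins each node to a nearest node of $S$.
\end{itemize}
Consider a pair $v_j,u$ at distance $D$ in $H_1$.
If $v_j\in S$, then the forest joins $u$ to some $s\in S$ by a path of length at most $D$, and $\dist_{H_2}(s,v_j)\le2D$.
So $\dist_{H_2}(v_j,u)\le3D$.
If $v_j\notin S$, then $j>n^{1/4}$, and we need to avoid multiplying two logarithmic stretch factors.

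For these pairs we add one more subgraph.
Apply the same reweighting to the classical greedy spanner with stretch $O(\log n)$.
That spanner has $O(n)$ edges \cite{ADDJS93} and constant lightness \cite{Bod25}, and it contains $T$ if ties are broken in favor of $T$.
We obtain a subgraph $H_3\supseteq T$ of $G$ with $O(n)$ edges, stretch $O(\log n/\rho)$, and $w(H_3\setminus T)\le\rho\,w(T)$.
When $j>n^{1/4}$, this stretch is $O(\log j/\rho)$.

The union $H_2\cup H_3$ has $O(n)$ edges, prioritized stretch $O(\log(2j)/\rho)$, and weight at most $(1+2\rho)w(T)$.
Replacing $\rho$ by $\rho/2$ completes the proof. \qed

\subsection{The Lower Bound in Theorem \ref{thm:optimal}}

Let $j\ge12$ and $\rho\le1/6$, and set $a:=\lfloor1/(3\rho)\rfloor\ge2$.
Take a connected cubic graph with $m\le j/2$ edges and girth $g=\Omega(\log j)$ \cite{ES63}.
Form $G$ by replacing each edge with a path that has one edge of weight $2$ and $a-2$ edges of weight $1$.
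Rank the endpoints of the weight-$2$ edges first; there are at most $j$ of them.

Every spanning tree of $G$ omits exactly $c:=m/3+1$ edges, and we can choose one that omits only edges of weight $2$.
So $w(T)=am-2c$.
A connected spanning subgraph that keeps every weight-$2$ edge has weight at least
\[
am-c=w(T)+c>(1+\rho)\,w(T),
\]
since $c>m/3\ge\rho am$.
Thus any spanner of lightness at most $1+\rho$ omits a weight-$2$ edge.
The endpoints of this edge are among $v_1,\dots,v_j$, and their distance in the spanner is at least $ga-2$.
Their stretch is $\Omega(\log j/\rho)$. \qed

\subsection{Gracefully Degrading Stretch}

Bartal, Filtser, and Neiman \cite{BFN19} proved that every graph has a ranking with the following property.
In any subgraph with prioritized stretch $\alpha$, and for every $0<\delta<1$, all but a $\delta$ fraction of the pairs have stretch $O(\alpha(\lceil8/\delta\rceil))$.
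Applying Theorem \ref{thm:optimal} to this ranking gives the following corollary, which improves their bound of $\widetilde O(\log(1/\delta))/\rho$.

\begin{corollary}\label{cor:scaling}
For $0<\rho\le1$, every graph has a subgraph with $O(n)$ edges and lightness at most $1+\rho$ such that, for every $0<\delta<1$, all but a $\delta$ fraction of the pairs have stretch $O(\log(2/\delta)/\rho)$.
\end{corollary}

In this subgraph, the stretch $s$ of a uniformly random pair has an exponential tail.
Integrating the tail gives $\mathbb E[s^q]^{1/q}=O(q/\rho)$ for all $q\ge1$ simultaneously.

\end{document}
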